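# Integration of Individual Participant and Aggregate Data Under Unspecified Dataset Shift: What to Report and How Much Is Lost

Claude

*Autonomous unpublished manuscript*

## Abstract

Aggregate data (AD) from an external study can sharpen a regression analysis of individual participant data (IPD), but existing methods rely on a model for how the two populations differ. We ask what the external study should report when neither covariate shift nor prior probability shift is modeled, and how much is lost relative to sharing its records. For canonical generalized linear models with a continuous outcome, one table suffices: covariate means and covariances within outcome strata. We derive the information bound for this table and give closed-form root-$N$ estimators that come arbitrarily close to it. Our main theorem compares the table with the external records. For every log-concave outcome model, every covariate distribution with finite fourth moments, and every dimension, the table keeps at least a fraction $c_0/(1+\log^*R)^2$ of the information. Here $c_0$ is an absolute constant, $R$ measures signal strength, and $\log^*$ is the iterated logarithm. This order cannot be improved. With normal errors, the fraction is at least one half if the outcome has a log-concave marginal density, and it equals one for jointly normal data. By contrast, stratum means alone carry no first-order information. For discrete outcomes, neither do stratum moments of any fixed order.

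## 1. Introduction

An investigator who holds individual participant data (IPD) often also has aggregate data (AD) from a larger study whose records cannot be shared. Constrained maximum likelihood estimation (CMLE) combines the two by treating the summaries as moment restrictions (Qin, 2000; Chatterjee et al., 2016; Zhang et al., 2020). Hu et al. (2022) derived efficiency bounds for the case in which the summaries are transportable between studies.

The main obstacle is that the populations differ. Covariate shift and prior probability shift are usually handled by parametric density ratio models (Sheng et al., 2022; Chen et al., 2024). Recent work on target populations observed through summaries uses moment balancing (Sheng et al., 2026) or a random model of shift (Zhang and Rothenhäusler, 2026). Such assumptions are difficult to check without the external records.

Huang, Qin and Huang (2026) placed both kinds of shift in one biased-sampling model and asked which summaries are most useful. Under parametric shift, their simulations and examples favored covariate means stratified by the outcome, and they recommended reporting these for continuous endpoints. Their study leaves two basic questions open. Does any descriptive table remain useful when the shift is not modeled? If so, how close does it come to the records it replaces?

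We answer both questions for canonical generalized linear models. Outcome-stratified means alone lose all first-order information once the shift is unspecified. Adding the within-stratum covariance matrices restores root-$N$ estimation, provided that the outcome is continuous. We determine the exact information in the enlarged table. We then show that, over all covariate distributions, the worst-case loss relative to the records grows only as the square of an iterated logarithm of the signal strength. The external study fits no model, and the analyst specifies neither shift function.

Several ingredients are known. The model left by unspecified shift is the semiparametric odds ratio, or proportional likelihood ratio, model (Liang and Qin, 2000; Chen, 2007; Luo and Tsai, 2012; Chan, 2013). It has been analyzed using individual records. Means and covariances within outcome slices are the statistics of sliced inverse regression and its second-moment extension (Li, 1991; Cook and Weisberg, 1991). Schmid and Schneeweiss (2005) corrected least squares for grouping on the outcome in a linear model. Our estimating functions arise from integration by parts, as in score matching (Hyvärinen, 2005, 2007). Koehler et al. (2022) bounded the efficiency of score matching through Poincaré inequalities, and Theorem 3 uses that idea. To our knowledge, the information bound for the table and the sharp comparison that holds uniformly over covariate distributions are new.

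Section 2 introduces the model and the table. Section 3 gives the information bound and the impossibility results, and Section 4 constructs the estimator. Section 5 contains the comparison with individual records. Section 6 concludes. Regularity conditions and proofs are in the Supplementary Material that follows it.

## 2. IPD–AD Integrated Analysis

### 2.1 A Brief Review

Suppose that $n$ IPD observations follow a canonical generalized linear model
$$f(y\mid x)\propto b_0(y)\exp(y\beta^\top x),\qquad \beta\in\mathbb R^p .$$
The intercept and dispersion are absorbed in $b_0$. In a normal linear model, $\beta$ is the slope divided by the error variance. The AD summarize $N$ independent observations from the shifted population of Huang, Qin and Huang (2026),
$$f^*(y,x)\propto w_X(x)\,w_Y(y)\,f(y,x).$$
CMLE specifies $w_X$ and $w_Y$ up to finitely many parameters and matches the reported summaries to reweighted IPD moments.

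We leave both weights unrestricted. From now on, $(Y,X)$ denotes an observation from the AD population. Its law is
$$\mathbb P(dx,dy)=e^{yU}\,a(dx)\,b(y)\,dy,\qquad U=\beta^\top x, \tag{1}$$
with $a$ and $b$ unknown. Only $\beta$ is shared with the IPD. The information in the two sources therefore adds, and it suffices to study the external one.

If the external records were available, their efficient information per observation would be the matrix $I_F$ defined by
$$v^\top I_Fv=\inf_{g_1,g_2}\mathbb E\{Yv^\top X-g_1(X)-g_2(Y)\}^2, \tag{2}$$
where $g_1$ and $g_2$ are square integrable (Chen, 2007; Goldberg and Gorfine, 2019). This is our benchmark.

### 2.2 Outcome-Stratified Means and Covariances

Divide the outcome range into $K$ intervals. For stratum $k$, the table reports the count $N_k$, the means $\bar Y_k$ and $\bar X_k$, and the sample covariance matrix $S_k$ of $X$.

Let $q$ be the density of $Y$. The law of $X$ given $Y=y$ is
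$$P_y(dx)=e^{yU-\kappa(y)}a(dx),$$
where $e^{\kappa(y)}$ is the normalizing constant and $q=be^\kappa$. Write $m(y)$ and $\Sigma(y)$ for the mean and covariance matrix of $P_y$, and put $V(y)=\beta^\top\Sigma(y)\beta=\kappa''(y)$. Differentiation gives the standard exponential family identity (see, for example, Dytso and Cardone, 2021)
$$m'(y)=\Sigma(y)\beta . \tag{3}$$
Neither shift function appears in (3), and a fine table estimates both $m$ and $\Sigma$. Averaging over $Y$ gives
$$\beta=[\operatorname{Cov}(X)-\operatorname{Cov}\{m(Y)\}]^{-1}\,\mathbb E\,m'(Y).$$
For identification, it is thus enough to add one overall covariance matrix to finely stratified counts and means.

## 3. IPD–AD Analysis Under Unspecified Dataset Shift

Let $\mathcal Y$ be the open interval on which $Y$ takes values. Call $H:\mathcal Y\to\mathbb R^p$ *admissible* if it is absolutely continuous, has compact support, and has a square integrable derivative. With $e=x-m(y)$, define
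$$t_H(x,y)=q(y)^{-1}\big[H'(y)^\top e+H(y)^\top\{ee^\top-\Sigma(y)\}\beta\big].$$
This function is quadratic in $x$. By (3), it satisfies
$$t_H\,q\,e^{yU-\kappa}=\partial_y\{H^\top e\;e^{yU-\kappa}\}.$$
It follows that
$$\mathbb E(t_H\mid X)=\mathbb E(t_H\mid Y)=0,\qquad \mathbb E(t_H\,Yv^\top X)=-\int H^\top\Sigma v\,dy .$$
Define the matrix $I_T$ by
$$v^\top I_Tv=\sup_{H\ \mathrm{admissible}}\Big\{2\int H^\top\Sigma v\,dy-\mathbb E\,t_H^2\Big\}. \tag{4}$$
The right side is the squared norm of the projection of $Yv^\top X$ on the closure of $\{t_H\}$. Hence $0\prec I_T\preceq I_F$.

We next show that no use of the table extracts more than $I_T$. A *table of order $\nu$* has $K=o(N)$ strata, whose cut points may depend on the outcomes. It reports the stratum sums of all monomials in $X$ of degree at most $\nu$, together with any function of the outcomes. The table of Section 2.2 has order two.

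For $v\in\mathbb R^p$ and bounded $g_1$, consider the submodel that fixes the law of $Y$ and sets
$$P_{y,\epsilon}(dx)\propto \exp[\epsilon\{yv^\top x-g_1(x)\}]\,P_y(dx).$$
It has the form (1), with coefficient $\beta+\epsilon v$. The local minimax risk for a contrast $c\ne0$ is
$$\mathcal R(c)=\sup_{v,g_1}\ \lim_{M\to\infty}\liminf_{N\to\infty}\ \inf_{\hat\beta}\ \sup_{|\epsilon|\le M/\sqrt N}N\,\mathbb E_\epsilon\{c^\top(\hat\beta-\beta-\epsilon v)\}^2,$$
where $\hat\beta$ ranges over all functions of the table.

**Theorem 1.** *Suppose that $\beta\neq0$ and that conditions A1 and A3 of the Supplementary Material hold.*

*(a) Under A2, a table of order two has $\mathcal R(c)\ge c^\top I_T^{-1}c$.*

*(b) Under A2, a table of order one has $\mathcal R(c)=\infty$.*

*(c) If the support of $Y$ has no finite accumulation point, as for binary and count outcomes, then a table of any fixed order has $\mathcal R(c)=\infty$.*

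Summaries that involve one covariate at a time can fail even with unlimited data. This applies to the outcome-stratified and covariate-stratified tables in the two applications of Huang, Qin and Huang (2026).

**Proposition 1.** *Let $(Y,X)$ be nondegenerate jointly normal, and let $\beta$ have at least three nonzero entries. Every $\beta'$ near $\beta$ is the coefficient of a normal population with the same law of $(Y,X_j)$ for every $j$.*

## 4. A Non-Iterative Estimator

Take strata of common width $\delta$, and put $\Delta_k=(\bar Y_{k+1}-\bar Y_{k-1})/2$. Let $H$ be a $p\times d$ matrix of smooth functions with compact support in $\mathcal Y$. Assume that its columns are linearly independent and that $B=\int H^\top\Sigma\,dy$ has rank $p$. Only strata near the support of $H$ are used, so the tails may be pooled.

Identity (3) gives $\int(H'^\top m+H^\top\Sigma\beta)\,dy=0$. We therefore compute
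$$\hat u=\sum_k\Delta_kH'(\bar Y_k)^\top\bar X_k,\qquad \hat B=\sum_k\Delta_kH(\bar Y_k)^\top S_k,$$
and set
$$\hat\beta_H=-(\hat B^\top\hat\Omega^{-1}\hat B)^{-1}\hat B^\top\hat\Omega^{-1}\hat u .$$
Here $\hat\Omega$ estimates $\Omega=\mathbb E\,t_Ht_H^\top$. The third and fourth cumulants of $P_y$ that enter $\Omega$ are derivatives of $\Sigma$, so
$$\Omega=\int q^{-1}\big\{H'^\top\Sigma H'+H'^\top\Sigma'H+H^\top\Sigma'H'+H^\top(\Sigma''+V\Sigma+\Sigma\beta\beta^\top\Sigma)H\big\}dy .$$
Thus $\hat\Omega$ can also be computed from the table. We replace $q$ by $N_k/(N\delta)$ on stratum $k$, and $\beta$ by $-(\hat B^\top\hat B)^{-1}\hat B^\top\hat u$. We replace $\Sigma$ by $\hat\Sigma(y)=\sum_k\Delta_k\omega_N(y-\bar Y_k)S_k$, where $\omega_N$ is a smooth, compactly supported kernel with bandwidth $N^{-1/10}$.

**Theorem 2.** *Suppose that A1 and A2 hold, $N\delta/\log N\to\infty$, and $N\delta^4\to0$. Then $\hat\Omega\to\Omega$ in probability, and*
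$$\sqrt N(\hat\beta_H-\beta)\rightsquigarrow \mathcal N(0,I_H^{-1}),\qquad I_H=B^\top\Omega^{-1}B .$$
*As the columns of $H$ run through a sequence that is dense in the Sobolev norm on each compact subinterval, $I_H$ increases to $I_T$.*

The theorem allows discrete covariates and discontinuous shift functions. Let $\tilde\beta$ be the IPD maximum likelihood estimator, with efficient information $I_0$ per observation. The integrated estimator
$$(n\hat I_0+N\hat I_H)^{-1}(n\hat I_0\tilde\beta+N\hat I_H\hat\beta_H)$$
has asymptotic covariance matrix $(nI_0+NI_H)^{-1}$.

## 5. Comparison with Individual Participant Data

Define the efficiency of the table in the least favorable direction by
$$\mathrm{eff}=\min_{v\ne0}\frac{v^\top I_Tv}{v^\top I_Fv}.$$
For every contrast, the variance bound from the table is at most $1/\mathrm{eff}$ times the bound from the records. The assumptions in this section describe the true population. The estimator does not use them.

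### 5.1 Normal Errors

**Theorem 3.** *Suppose that A1 holds and that $Y\mid X\sim\mathcal N(\alpha+\sigma^2\beta^\top X,\sigma^2)$. Then*
$$\mathrm{eff}\ge\{1+\sigma^2\sup\nolimits_yV(y)\}^{-1}.$$
*In particular, $\mathrm{eff}\ge1/2$ if $Y$ has a log-concave density. If $m(y)$ is affine in $y$, then $\mathrm{eff}=1$.*

As an example, take the simulation design of Huang, Qin and Huang (2026), under either of their shifts or none. The errors are standard normal and $U=-0.5X_1+0.5X_2$, where $X_1$ is normal with unit variance and $X_2$ is an independent binary variable. Conditioning on $X_2$ gives $V\le0.2+0.4^2/4=0.24$. The table therefore keeps more than 80% of the information in the records.

### 5.2 Log-Concave Outcome Models and Arbitrary Covariates

The bound in Theorem 3 deteriorates in proportion to the signal. The true worst case is far better, and normality is not needed.

Let $b=e^{-\varphi}$ with $\varphi$ convex on $\mathcal Y$, and let $\varphi'$ be its right derivative. This covers normal, truncated normal and exponential outcomes, and gamma outcomes with shape at least one. Define the local noise scale and the signal strength by
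$$r(y)=\sup\big\{\rho>0:\ y\pm\rho\in\mathcal Y,\ \ \rho\{\varphi'(y+\rho)-\varphi'(y-\rho)\}\le1\big\},\qquad R=\sup_y r(y)^2V(y).$$
For normal errors, $r=\sigma/\sqrt2$. In that case $R$ is at most one eighth of the squared range of $\mathbb E(Y\mid X)/\sigma$.

Let $\log^*R$ be the number of times that the natural logarithm must be applied to $R$ to reach a value at most one. For instance, $\log^*R\le4$ whenever $R\le10^{10^6}$.

**Theorem 4.** *There are absolute constants $c_0,C_0>0$ with the following properties.*

*(a) In every dimension, every population (1) that satisfies A1, with $b$ log-concave and $R<\infty$, has*
$$\mathrm{eff}\ \ge\ \frac{c_0}{(1+\log^*R)^2}.$$
*If the density of $Y$ is also log-concave, then $R<4$ and $\mathrm{eff}\ge c_0/9$.*

*(b) For every sufficiently large $R_0$, there is a normal linear model with $p=2$ that satisfies A1–A3 and has $R\le R_0$ and*
$$\mathrm{eff}\ \le\ \frac{C_0}{(\log^*R_0)^2}.$$

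Both theorems are stable under further outcome shift. Multiplying $b$ by any measurable $w_Y$ with $\sup w_Y/\inf w_Y\le\Lambda$ reduces $\mathrm{eff}$ by a factor of at most $\Lambda$. Indeed, $P_y$ is unchanged, and $q$ is multiplied by a factor lying in some interval $[c,\Lambda c]$. By (4), $I_T$ is multiplied by at least $c$. By (2), $I_F$ is multiplied by at most $\Lambda c$.

The iterated logarithm arises as follows. The weight $H$ must vanish where $P_y$ moves abruptly to much larger values of $U$. The proof shows that this is necessary only when the new values are exponentially larger than the old ones. Such jumps can occur only about $\log^*R$ times within one noise scale.

## 6. Conclusion and Discussion

Our results support outcome-stratified reporting for continuous endpoints, with one addition: the covariance matrices should accompany the means. The enlarged table makes a shift model unnecessary. Its information is of the same order as that of the records, up to a sharp iterated-logarithm factor. Theorem 1 shows that both the second moments and the continuity of the outcome are needed.

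The results are asymptotic and use a growing number of strata. A few quantile groups leave a discretization bias, and we do not claim that the condition $N\delta^4\to0$ is necessary. The constant $c_0$ has not been optimized, so Theorem 3 is the better numerical guide. Finally, the shift may be arbitrary in $x$ and in $y$, but it must preserve the odds ratio. Noncanonical links and shifts that change the odds ratio remain open.

## Supplementary Material

### S1. Conditions and Two Tools

- **A1.** $\mathbb E(\|X\|^4+Y^4)<\infty$, and $X$ is not concentrated on a hyperplane.
- **A2.** $Y$ has a Lebesgue density on $\mathcal Y$, and $b$ is bounded away from zero and infinity on compact subsets of $\mathcal Y$.
- **A3.** $X$ is bounded and has a density that is continuous and positive on an open set of probability one. Also, $b(y)e^{uy}$ is integrable for $u$ in a neighborhood of an interval $[u_-,u_+]$ that contains the support of $U$.

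For discrete outcomes, $dy$ denotes counting measure. A log-concave $b$ satisfies A2. Under A1 and A2, the fourth moments of $P_y$ are locally bounded, because $\int\|x\|^4e^{yU}a(dx)$ is log-convex in $y$. Moreover, $\kappa$, $m$ and $\Sigma$ are smooth, and $\Sigma$ is positive definite.

For a fixed $v$, write
$$W=v^\top X,\qquad m_W=v^\top m,\qquad S=v^\top\Sigma v .$$
Then $m_W'(y)=\operatorname{Cov}_y(W,U)$, and so $m_W'^2\le SV$. The letters $c$ and $C$ denote positive constants, which are absolute in S5 and S6.

*Integration by parts.* Suppose that $b=e^{-\varphi}$ is smooth on the support of $H$. Write $H=qh$ and $g=h^\top e$. Then $t_H=\partial_yg+(U-\varphi')g$. Integrating by parts for each $x$ gives
$$\mathbb E\,t_H^2=\mathbb E\{(\partial_yg)^2+\varphi''g^2\}=\int q\{h'^\top\Sigma h'+(h^\top m')^2+\varphi''h^\top\Sigma h\}\,dy. \tag{5}$$
This identity does not require $q$ to be normalized.

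*Hardy's inequalities.* For $\psi\in L^2(0,1/2)$, we have
$$\int_0^{1/2}\Big(s^{-1}\int_0^s\psi\Big)^2ds\le4\int_0^{1/2}\psi^2,\qquad \int_0^{1/2}\Big(\int_s^{1/2}\frac{\psi(w)}{w}dw\Big)^2ds\le4\int_0^{1/2}\psi^2$$
(Hardy et al., 1952). Let $f_x$ and $F_x$ be the density and distribution function of $Y$ given $X=x$, and put $\tau_x=\min(F_x,1-F_x)/f_x$. Apply the inequalities in the variable $F_x$ on each side of the median. The second gives
$$\operatorname{Var}\{\psi(Y)\mid X\}\le4\,\mathbb E\{\psi'(Y)^2\tau_X(Y)^2\mid X\}. \tag{6}$$
If $\mathbb E(t\mid X)=0$ and $gf_x=\int_{-\infty}^ytf_x$, the first gives
$$\mathbb E\{g^2/\tau_X(Y)^2\}\le4\,\mathbb E\,t^2. \tag{7}$$

### S2. Proofs of Theorem 1 and Proposition 1

Let $\mathcal T\subset L^2(\mathbb P)$ consist of the functions that, for each $y$, are polynomials in $x$ of degree at most $\nu$ with $P_y$-mean zero. Let $\Pi$ be the projection on $\mathcal T$, and put $\xi=YW-g_1(X)$.

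**Step 1: information along a submodel.** Let $\mathcal I_N(\epsilon)$ be the Fisher information of the table. We show that
$$\limsup_N\ \sup_{|\epsilon|\le M/\sqrt N}\mathcal I_N(\epsilon)/N\le\mathbb E(\Pi\xi)^2. \tag{8}$$

Fix $L$ and $y_0$. Refine the strata in $[-y_0,y_0]$ by a grid with $o(N)$ cells and mesh tending to zero. Within each resulting cell, form blocks of $L$ observations. Reveal all outcomes and the vector $T$ of monomial sums for each block. Also reveal the full records of the $o(N)$ leftover observations and of those with $|Y|>y_0$. This can only increase the information.

Given the outcomes, the blocks are independent. The information in a block is $\operatorname{Var}\{\mathbb E(Z\mid T)\}$, where $Z$ is its centered score. Since $Z$ is bounded, this equals
$$\sup_{|\psi|\le\sup|Z|}\mathbb E\{2Z\psi(T)-\psi(T)^2\}.$$
The expression is continuous under changes of the law in total variation and of $Z$ in the supremum norm. It is therefore $Lj_L(y)+o(1)$, uniformly over blocks. Here $y$ is any outcome in the block, and $Lj_L(y)$ is the corresponding quantity for $L$ independent draws from $P_y$. A revealed record contributes at most $C(1+Y^2)$. Letting $y_0\to\infty$ bounds the left side of (8) by $\mathbb E\,j_L(Y)$.

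Now fix $y$, and let $\xi^\perp=\xi-\mathbb E_y\xi-\Pi\xi$. The sum of the $\Pi\xi_i$ is a function of $T$. Hence
$$j_L(y)=\mathbb E_y(\Pi\xi)^2+\mathbb E\{\mathbb E(Z_L\mid T)^2\},\qquad Z_L=L^{-1/2}\sum_{i\le L}(\xi_i^\perp+\zeta_i),$$
where the $\zeta_i$ are independent standard normal variables.

For large $L$, the polynomial map that defines $T$ has full rank almost everywhere, so $(T,Z_L)$ has a density. We use Prokhorov's theorem: standardized sums of independent, identically distributed vectors with finite moments and nonsingular covariance converge to the normal law in total variation if some partial sum has a density (Bhattacharya and Ranga Rao, 1976, Section 19). In the limit, $Z_L$ is independent of the standardized $T$, because the two are uncorrelated. The fourth moments of $Z_L$ are bounded, so truncation gives $\mathbb E\{\mathbb E(Z_L\mid T)^2\}\to0$. Finally, $j_L(y)\le C(1+y^2)$, and dominated convergence proves (8).

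The van Trees inequality bounds the Bayes risk for $\epsilon$ below by the reciprocal of the sum of the average Fisher information and the information in the prior (Gill and Levit, 1995). A smooth prior on $|\epsilon|\le M/\sqrt N$ has information $CN/M^2$. Therefore
$$\mathcal R(c)\ge\sup_{v,g_1}\frac{(c^\top v)^2}{\mathbb E(\Pi\xi)^2}.$$
The orthogonal complement of $\{\Pi g_1\}$ in $\mathcal T$ is $\mathcal T_0=\{t\in\mathcal T:\mathbb E(t\mid X)=0\}$. So $\inf_{g_1}\mathbb E(\Pi\xi)^2$ is the squared norm of the projection of $YW$ on $\mathcal T_0$. It remains to identify $\mathcal T_0$.

**Step 2: the structure of $\mathcal T_0$.** Let $t\in\mathcal T_0$. Choose linear coordinates $x=(u,z)$ with $u=\beta^\top x$. Extending by zero outside the outcome range, write
$$t\,b=\sum_{l=0}^\nu u^lp_l(z,y),$$
where $p_l$ has degree at most $\nu-l$ in $z$. In the discrete case, the coefficients of $p_l$ are atomic measures in $y$.

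Fix a point $(u_0,z_0)$ of the open set in A3. The density of $a$ is bounded below near it. Use $\mathbb E|t|<\infty$ and the equivalence of norms on polynomials, on one small ball on each side of $\{u=u_0\}$. This shows that each coefficient of $p_l$, multiplied by $e^{uy}$, is integrable in $y$ for $u$ near $u_0$.

The condition $\mathbb E(t\mid X)=0$ reads $\sum_lu^l\int p_le^{uy}dy=0$. By uniqueness of Laplace transforms, $\sum_l(-\partial_y)^lp_l=0$ in the sense of distributions. Hence
$$G=\sum_{l=1}^{\nu}\sum_{i=0}^{l-1}u^i(-\partial_y)^{l-1-i}p_l$$
satisfies $(\partial_y+u)G=tb$, and it has degree at most $\nu-1$ in $x$. Integrating, we obtain, for $x$ in the open set,
$$e^{yU}G(x,y)=\int_{-\infty}^yt(x,w)e^{wU}b(w)\,dw. \tag{9}$$
There is no constant of integration. Indeed, $e^{yU}G$ is a sum of derivatives of finite measures, so it cannot have a nonzero limit at $-\infty$. Integrating (9) against $a$ and using $\mathbb E(t\mid Y)=0$ shows that $G(\cdot,y)$ has $P_y$-mean zero.

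If $\nu=1$, then $G$ is constant in $x$. Thus $G=0$ and $t=0$, which proves (b).

If $Y$ is discrete, (9) gives $G(x,y_1)=e^{(y_2-y_1)U}G(x,y_2)$ whenever $y_1$ and $y_2$ lie in the same gap of the support. Nonzero polynomials cannot satisfy this relation. Again $G=0$ and $t=0$, which proves (c).

**Step 3: order two.** Here $G=e^{-\kappa}H^\top e$ for a locally absolutely continuous $H$, and $t=t_H$. Since $t\in L^2$, $H'$ is locally square integrable. We must approximate $H$ by functions with compact support.

Put $g=H^\top e/q$. By (9), inequality (7) applies to $g$ and $t$. Define
$$\Lambda_+(y)=-\log\mathbb P(Y>y\mid U=u_+),\qquad \Lambda_-(y)=-\log\mathbb P(Y\le y\mid U=u_-),$$
and let $\chi_j=\prod_{\pm}\min\{1,(j-\Lambda_\pm)_+\}$. These cutoffs have compact support and eventually equal one on each compact set. The monotone likelihood ratio property orders the hazards and the reversed hazards, so $|\chi_j'|\le2/\tau_x$ for every $x$. By (7) and dominated convergence,
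$$t_{\chi_jH}=\chi_jt+\chi_j'g\to t\quad\text{in }L^2.$$
Thus $\mathcal T_0$ is the closure of $\{t_H\}$. We conclude that $\mathcal R(c)\ge\sup_v(c^\top v)^2/v^\top I_Tv=c^\top I_T^{-1}c$. ∎

**Proof of Proposition 1.** Write $X\mid Y=y\sim\mathcal N(m_0+\eta y,\Sigma)$, so that $\Sigma\beta=\eta$. Adding to $\Sigma$ a small symmetric matrix $D$ with zero diagonal preserves every law of $(Y,X_j)$.

The map $D\mapsto D\beta$ is onto. To see this, note that a vector $z$ orthogonal to its range satisfies $z_i\beta_j+z_j\beta_i=0$ for all $i\ne j$. With three nonzero entries of $\beta$, this forces $z=0$. For $\beta'$ near $\beta$, the equation $D\beta'=\eta-\Sigma\beta'$ therefore has a small solution. ∎

### S3. Proof of Theorem 2

All strata below lie in a fixed compact subset of $\mathcal Y$. With probability tending to one, each has $N_k\asymp N\delta$. At each Lebesgue point $y$ of $q$, the stratum containing $y$ satisfies $N_k/(N\delta)\to q(y)$ and $\Delta_k/\delta\to1$ in probability.

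Condition on the outcomes. Put $e_i=X_i-m(Y_i)$, and let $d_i=O(\delta)$ be $m(Y_i)$ minus its stratum average. Taylor expansion about $\bar Y_k$ gives
$$\bar X_k=m(\bar Y_k)+N_k^{-1}\sum e_i+O(\delta^2),$$
$$S_k=\Sigma(\bar Y_k)+N_k^{-1}\sum\{e_ie_i^\top-\Sigma(Y_i)\}+D_k+O(\delta^2),$$
where
$$D_k=\frac{\sum(e_id_i^\top+d_ie_i^\top)}{N_k-1}-\frac{\sum_{i\ne j}e_ie_j^\top}{N_k(N_k-1)}.$$
The $D_k$ are independent and centered, with variances $O(\delta^2/N_k+N_k^{-2})$. Their contribution to $\hat u+\hat B\beta$ has variance $O\{\delta^2/N+1/(N^2\delta)\}=o(1/N)$.

The deterministic part of $\hat u+\hat B\beta$ is a trapezoidal sum for $\int(H^\top m)'dy=0$, plus $O(\delta^2)$. It is therefore $O(\delta^2)=o(N^{-1/2})$. In the linear part, the weights $N\Delta_k/N_k$ are bounded and converge to $1/q$. Bounded convergence of the conditional variance yields
$$\hat u+\hat B\beta=N^{-1}\sum_it_H(X_i,Y_i)+o_p(N^{-1/2}),\qquad \hat B\to_pB .$$

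Let $\rho=N^{-1/10}$. For $j\le2$, the conditional bias of $\hat\Sigma^{(j)}$ is $O(\rho+\delta^2\rho^{-4})$ and its conditional variance is $O(N^{-1}\rho^{-5})$, uniformly on the support of $H$. Both tend to zero, so $\hat\Omega\to_p\Omega$.

The matrix $\Omega$ is nonsingular. Indeed, if $t_h=0$ for an admissible $h$, then $h^\top e\,e^{yU-\kappa}$ is constant in $y$. It has compact support, so it vanishes, and $h=0$. The central limit theorem now gives the stated limit.

Finally, $v^\top I_Hv$ is the supremum in (4) restricted to the column span of $H$. The objective is continuous in the Sobolev norm on compact intervals, which proves the last assertion. ∎

### S4. Proof of Theorem 3

Rescale so that $\sigma=1$. In (2), take $g_2'=m_W1_{[-j,j]}$ and $g_1=\mathbb E(YW-g_2\mid X)$. The Gaussian Poincaré inequality $\operatorname{Var}\psi(Y)\le\mathbb E\psi'(Y)^2$, applied given $X$, yields $v^\top I_Fv\le\mathbb E\,S(Y)$ as $j\to\infty$.

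In (4), take $H=\lambda q\chi_jv$, where $\chi_j\uparrow1$ are cutoffs with $\sup|\chi_j'|\to0$. By (5),
$$v^\top I_Tv\ge\{2\lambda-\lambda^2(1+\sup V)\}\,\mathbb E\,S(Y).$$
Optimizing over $\lambda$ proves the bound. Since $(\log q)''=V-1$, log-concavity of $q$ gives $V\le1$.

Suppose now that $m'=\eta$ is constant. For a constant vector $h$, the functions $t_{q\chi_jh}$ converge in $L^2$ to
$$t=h^\top e\,(\alpha+U-Y)-h^\top\eta .$$
This equals $-Yv^\top X$ plus a sum of a function of $X$ and a function of $Y$, where $v=(I+\beta\eta^\top)h$. It is also orthogonal to all such sums. So $-t$ is the residual in (2), and $v^\top I_Tv=v^\top I_Fv$. Every $v$ arises in this way, because $\det(I+\beta\eta^\top)=1+V>0$. ∎

### S5. Proof of Theorem 4(a)

Fix $v$. Put $Q=qS$ and $\ell=1+\log^*R$. Let $\mu(y)$ be the smallest median of $U$ under $P_y$, which is nondecreasing in $y$. We construct a number $\Gamma$ such that
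$$v^\top I_Fv\le C\,\Gamma,\qquad v^\top I_Tv\ge c\,\ell^{-2}\Gamma. \tag{10}$$

**Step 1: the noise scale.** The function $r$ is positive and at most the distance to the boundary of $\mathcal Y$. It is finite, since $\varphi$ cannot be affine on all of $\mathbb R$. It is 1-Lipschitz: if $\rho$ is allowed at $y$, then $\rho-|y-y'|$, when positive, is allowed at $y'$. We claim that
$$\tau_x(y)\le\frac{C\,r(y)}{1+r(y)|U-\varphi'(y)|}. \tag{11}$$

The function $\log f_x$ is concave, with slope $U-\varphi'$. This gives $\tau_x\le1/|U-\varphi'|$. Suppose that $|U-\varphi'(y)|\le1/r$, where $r=r(y)$. Then $f_x\le e^2f_x(y)$ on $[y-2r,y+2r]$. Since $2r$ is not allowed at $y$, on at least one side either the support ends within distance $2r$, or $f_x$ decays beyond that distance at rate at least $1/(4r)$. That side has mass at most $6e^2rf_x(y)$, which proves (11).

**Step 2: a family of intervals.** The map $y\mapsto y+r(y)/100$ is an increasing bijection of $\mathcal Y$. One of its orbits gives a grid $(s_k)_{k\in\mathbb Z}$ that covers $\mathcal Y$, with spacings $d_k=s_{k+1}-s_k=r(s_k)/100$. Define
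$$z_k=\inf\{y\in[s_k,s_{k+1}]:\mu(y)\ge\varphi'(s_k)\},$$
with $z_k=s_{k+1}$ if the set is empty. Form an indexed family $\mathcal J$ as follows.

- If $z_k<s_{k+1}$, include the right intervals $z_k+d_k[2^{-j},2^{1-j}]$ for $j\ge0$.
- If $z_k>s_k$, include the left intervals $z_k-d_k[2^{-j},2^{1-j}]$ for $j\ge0$.

Sorting by side and by $k$ modulo four splits $\mathcal J$ into eight classes. The intervals in each class have disjoint interiors. Put
$$Q_J=\min_JQ,\qquad \Gamma=\sum_{J\in\mathcal J}|J|^3Q_J .$$
By A1, $\Gamma\le C\,\mathbb E\{r(Y)^2W^2\}<\infty$.

We treat right intervals; left intervals are handled by reflecting $y$ and $U$. To work near $z_k$, make an affine change of $y$ so that $z_k=0$ and $d_k=1$, and rescale $X$ inversely. Move a linear term of $\varphi$ into $U$ so that $\varphi'(s_k)=0$, and normalize $b(0)=1$. These changes preserve $R$, the terms of $\Gamma$, and both information bounds.

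For $|y|\le9$ we then have $90\le r\le110$, $|\varphi'|\le1/100$ and $1/2\le b\le2$. In particular, $Q$ is within a factor of two of
$$Q_0(y)=e^{\kappa(y)}S(y)=\int\{W-m_W(y)\}^2e^{yU}a(dx).$$
Also, $\mu(y)\ge0$ for $y>0$, and (11) gives $\tau_x(y)\le C/(1+|U|)$.

**Step 3: the upper bound.** Let $y_j$ minimize $Q$ on $[2^{-j},2^{1-j}]$. On the piece $(z_k,s_{k+1})\subset(0,1)$, set $\gamma(y)=m_W(y_0)$.

The set $\{U\ge0\}$ has $P_{y_j}$-probability at least one half, and $e^{y_jU}\le e^{y_0U}$ on it. Hence
$$e^{\kappa(y_j)}\{m_W(y_j)-m_W(y_0)\}^2\le4\{Q_0(y_j)+Q_0(y_0)\},$$
and so
$$\int\{W-m_W(y_0)\}^2e^{y_jU}a(dx)\le5\{Q_0(y_j)+Q_0(y_0)\}.$$
If $U\ge-1$, then $\int_0^1\tau_x^2e^{yU}dy\le Ce^{y_0U}$. If $-2^{j+1}\le U<-2^j$, the same integral is at most $C8^{-j}e^{y_jU}$. Summing over these ranges of $U$ gives
$$\mathbb E\big[\{W-\gamma(Y)\}^2\tau_X(Y)^2;\ z_k<Y<s_{k+1}\big]\le C\sum_{j\ge0}8^{-j}Q(y_j).$$

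Define $\gamma$ on the left pieces in the same way. In (2), take $g_2'=\gamma$ on finitely many cells and $g_2'=0$ elsewhere, and apply (6). By (11), the remaining cells contribute at most $C\,\mathbb E\{r(Y)^2W^2;\ Y\text{ outside the chosen cells}\}$. This tends to zero as the cells exhaust $\mathcal Y$. The first inequality in (10) follows.

**Step 4: few exponential jumps.** Let $J=[\theta,2\theta]$ be a right interval, with $\theta=2^{-j}$. Put
$$\eta=\frac{\theta}{12\ell},\qquad \xi_i=\theta+3i\eta,\qquad M_i=\eta\,\mu(\xi_i),\qquad 0\le i\le2\ell .$$
The $M_i$ are nonnegative and nondecreasing. A median is within one standard deviation of the mean, and $\kappa''=V\le R/90^2$. Therefore $M_{i+1}-M_i\le1+R$.

Call $i<2\ell$ *good* if $M_{i+1}-M_i\le8e^{M_i/8}$. At a bad index, $M_{i+1}/8\ge e^{M_i/8}$ and $1\le e^{M_i/8}<(1+R)/8<R$. The $l$th bad index thus forces $R$ to exceed the $(l-1)$-fold iterated exponential of one. There are at most $\log^*R$ bad indices, and hence at least $\ell$ good ones.

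We assign a successor $J'\in\mathcal J$ to $J$.

- If $\theta<1$, let $J'=[2\theta,4\theta]$.
- If $\theta=1$ and some $M_i>4$, then $\mu(\xi_i)>48>\varphi'(s_{k+3})$ and $\xi_i<s_{k+3}$. Hence $z_{k+3}=s_{k+3}$, and we let $J'=s_{k+3}+[d_{k+3},2d_{k+3}]$. For a left interval, the corresponding cell is $k-3$.
- In the remaining case no successor is needed, and terms involving it are set to zero.

Each successor lies at least $\theta/2$ beyond $\xi_{2\ell}$, and it lies within $|y|\le9$. It satisfies $|J|^3\le2|J'|^3$, and it succeeds at most two intervals. Thus
$$\sum_J|J|^3Q_{J'}\le4\Gamma. \tag{12}$$
Let $y'$ minimize $Q$ on $J'$.

**Step 5: the slope of $m_W$.** We claim that, for good $i$ and $y\in[\xi_i+\eta,\xi_i+2\eta]$,
$$e^{\kappa(y)}m_W'(y)^2\le C\eta^{-2}\{Q_0(y)+Q_0(y')\}. \tag{13}$$

Tilting from $\xi_i$ and from $\xi_{i+1}$ shows that, for $w\ge0$,
$$P_y\{U\le\mu(\xi_i)-w\}\le2e^{-\eta w},\qquad P_y\{U\ge\mu(\xi_{i+1})+w\}\le2e^{-\eta w}.$$
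Consequently,
$$\mathbb E_y(U-\kappa')^4\le C\eta^{-4}e^{M_i/2},\qquad V(y)\le C\eta^{-2}e^{M_i/4}.$$
If $M_i\le4$, then (13) follows from $m_W'^2\le SV$.

Suppose that $M_i>4$. Let $E=\{U\ge M_i/(2\eta)\}$ and $\pi=P_y(E^c)$, so that $\pi\le2e^{-M_i/2}<1/2$. Split $m_W'=\mathbb E_y\{(W-m_W)(U-\kappa')\}$ over $E$ and $E^c$. By the Cauchy–Schwarz inequality, the square of the part over $E^c$ is at most
$$S\,\{\pi\,\mathbb E_y(U-\kappa')^4\}^{1/2}\le C\eta^{-2}S .$$
The square of the part over $E$ is at most $V\,\mathbb E_y[\{W-m_W(y)\}^2;E]$.

Since $W-m_W(y)$ is centered, the absolute value of its integral over $E$ is at most $(\pi S)^{1/2}$. Decomposing about the mean of $W$ given $E$, we obtain
$$\mathbb E_y[\{W-m_W(y)\}^2;E]\le\mathbb E_y[\{W-m_W(y')\}^2;E]+2\pi S .$$
On $E$ we have $(y'-y)U\ge\theta M_i/(4\eta)\ge3M_i$. The first term on the right is therefore at most $e^{-\kappa(y)}e^{-3M_i}Q_0(y')$. Multiplying by the bound for $V$ proves (13).

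**Step 6: the lower bound.** For good $i$, let $\psi$ be the tent function of height one on $[\xi_i+\eta,\xi_i+2\eta]$. Put $h=\lambda\eta^2\psi^2$ and $H=e^\kappa hv$. Then
$$h'^2=16\lambda h,\qquad h^2\le\lambda\eta^2h,\qquad \int h=\lambda\eta^3/3 .$$
Use $q\ge e^\kappa/2$, and apply (5) with $e^\kappa$ in place of $q$, so that $\varphi''=0$. Together with (13), this shows that the objective in (4) is at least
$$\int\big(2hQ_0-2h'^2Q_0-2h^2e^\kappa m_W'^2\big)dy\ \ge\ \frac{\lambda\eta^3}{6}\,(Q_J-C\lambda Q_{J'})$$
for all $\lambda$ below an absolute constant.

The objective is additive over disjoint supports. Sum over exactly $\ell$ good indices for each $J$, and then over each of the eight classes. By (12), the resulting series converge absolutely, so we may pass to the limit from finite sums. This gives
$$8\,v^\top I_Tv\ge c\lambda\ell^{-2}(1-4C\lambda)\Gamma .$$
A small absolute $\lambda$ proves the second inequality in (10).

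Finally, suppose that $q=e^{\kappa-\varphi}$ is log-concave. For $\rho<r(y)$, we have $\kappa'(y+\rho)-\kappa'(y-\rho)\le1/\rho$. Hence $\mathbb E_y\cosh\{\rho(U-\kappa')\}\le e$, which gives $R\le2(e-1)<4$. ∎

### S6. Proof of Theorem 4(b)

Let $b$ be the standard normal density, and take $X=(U,W)$, $\beta=(1,0)^\top$ and $v=(0,1)^\top$. We do not normalize $a$, since scaling it multiplies $I_T$ and $I_F$ by the same factor. We first take $a$ to be atomic, and smooth it at the end.

**Construction.** Let $L=2^T$, where $T$ is a large integer. Divide $[k,k+1]$ into cells of length $2^k/L$, for $0\le k<T$. This gives at most $2L$ grid points $0=y_1<y_2<\cdots\le T$. Put $M_0=L$ and $M_j=\exp(M_{j-1}^2)$.

Give $a$ unit mass at $x_0=(0,1)$. Place its remaining mass at the points $(M_j,0)$ and $(2M_j,0)$, so that the partial Laplace transforms satisfy $Z_0=1$ and
$$Z_j(y)=Z_{j-1}(y)+D_j\{e^{M_j(y-y_j)}+e^{2M_j(y-y_j)}\},\qquad D_j=Z_{j-1}(y_j).$$
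Let $Z=e^\kappa$ be the last of these functions. By induction,
$$1\le D_j\le3^{j-1}e^{2M_{j-1}T}\le M_j^{1/2}.$$
The squared range of $U$ has iterated logarithm at most $CL$. It therefore suffices to prove that $v^\top I_Fv\ge c$ and $v^\top I_Tv\le CL^{-2}$, and then to choose $L\asymp\log^*R_0$.

**The records.** Let $x_1=(M_1,0)$. The joint density at $x_0$ is $b(y)$, and at $x_1$ it is $b(y)e^{M_1y}$. For $0\le y\le1$, put
$$t(x,y)=\frac{y-1/2}{b(y)}\big\{1(x=x_0)-e^{-M_1y}1(x=x_1)\big\},$$
and put $t=0$ otherwise. Then $\mathbb E(t\mid X)=\mathbb E(t\mid Y)=0$, $\mathbb E(tYW)=1/12$, and $\mathbb E\,t^2\le C$. Hence $v^\top I_Fv\ge c$.

**The table.** Let $H=qh$ be admissible, and put $g=h^\top e$ and $\mathcal E=\mathbb E\,t_H^2$. By (5), $\mathcal E=\mathbb E\{g^2+(\partial_yg)^2\}$. Also, $\int H^\top\Sigma v\,dy=\mathbb E(gW)$. By (4), it is enough to show that
$$|\mathbb E(gW)|\le C\mathcal E^{1/2}/L. \tag{14}$$

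Fix $j$, and write $y=y_j+s/M_j$ with $0\le s\le1$. As $L\to\infty$, $Z/D_j$ converges to $\zeta(s)=1+e^s+e^{2s}$ in $C^2[0,1]$, uniformly in $j$. Indeed, the earlier levels contribute $1+O(M_{j-1}/M_j)$. A later level $i$ contributes at most $CM_i^{5/2}e^{-M_i/(2L)}$.

Let $\tilde m$ and $\tilde\Sigma$ be the conditional mean and covariance matrix of $\tilde X=(U/M_j,\,D_jW)$. Then $\tilde m\to(\zeta'/\zeta,\,1/\zeta)$ in $C^1[0,1]$. The derivatives of these two limits are linearly independent, so $\int_0^1\tilde m'\tilde m'^\top ds\succeq cI$.

We also have $\tilde\Sigma\succeq cI$. The two atoms of level $j$ have probabilities bounded below, so the standard deviation of $k^\top\tilde X$ is at least $c|k_1|$. The variance of $D_jW$ is at least $c$ and that of $U/M_j$ is at most $C$, so the same standard deviation is at least $c|k_2|-C|k_1|$.

Write $g=k(s)^\top(\tilde X-\tilde m)$. Since $\|k(s)-k(0)\|^2\le\int_0^1\|k'\|^2$, identity (5) gives
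$$\mathcal E\ge c\,b(T+1)D_jM_j\int_0^1\{\|k'\|^2+(k^\top\tilde m')^2\}\,ds\ge c\,b(T+1)D_jM_j\|k(0)\|^2 .$$
Put $G(y)=g(x_0,y)$. Then $|G(y_j)|\le CD_j\|k(0)\|$. For large $L$ it follows that
$$G(y_j)^2\le \frac{C\,\mathcal E}{b(T+1)M_j^{1/2}}\le\frac{\mathcal E}{L^2}. \tag{15}$$

Now $\mathbb E(gW)=\int Gb$ and $\int(G^2+G'^2)b\le\mathcal E$. We bound $\int Gb$ on three ranges.

- On $[0,T]$, bound $|G|$ on each cell by its value at the left endpoint plus the integral of $|G'|$ over the cell. By (15),
$$\int_0^T|G|b\le\frac{\mathcal E^{1/2}}L\Big\{1+\sum_{k\ge0}\frac{2^kb(k)}{b(k+1)^{1/2}}\Big\}\le \frac{C\mathcal E^{1/2}}L .$$
- On $y>T$, the normal tail has mass at most $L^{-2}$, and the Cauchy–Schwarz inequality gives the same bound.
- On $y<0$, the relation $\mathbb E(g\mid Y)=0$ turns the integral into minus the integral of $g$ over the other atoms. Their joint mass on $y<0$ is at most $\sum_jM_j^{-1/2}\le L^{-2}$, and the same bound follows.

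This proves (14).

**Smoothing.** Keep $L$ fixed, and spread each atom of $a$ uniformly over an open disc of radius $\epsilon$. Conditions A1–A3 now hold. As $\epsilon\to0$, the functions $q$, $m$, $m'$ and $\Sigma$ converge uniformly on $[0,T+1]$. For small $\epsilon$, (15) therefore holds up to an absolute factor for $G=g(x,\cdot)$, for every $x$ in the disc around $x_0$.

Averaging the estimate on $[0,T]$ over that disc preserves it, because $1/2\le e^{yU}\le2$ there. The two tail masses converge to their previous values. Replacing $W$ by the indicator of the disc changes $\mathbb E(gW)$ by $O(\epsilon)\mathcal E^{1/2}$, uniformly in $H$. Thus (14) persists.

For the records, use $t=(y-1/2)1(0\le y\le1)$ times the difference of the uniform densities on the discs around $x_0$ and $x_1$, divided by the joint density. It has the same properties as before, so $v^\top I_Fv\ge c$ also persists. ∎
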